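# Non-vanishing and wave-front sets of theta lifts between double covers of orthogonal groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the theta lift whose kernel is the small representation of Bump, Friedberg and Ginzburg. Lei proved that certain Fourier coefficients of the lift of a cuspidal representation $\pi$ can be non-zero only if corresponding coefficients of $\pi$ are non-zero, and conjectured the converse. We extend Lei's theorem to all rational nilpotent orbits and prove the conjecture, including its strong form about maximal orbits. The generic case is a conjecture of Bump, Friedberg and Ginzburg. We also show that a cuspidal representation of $\widetilde{SO}_n$ first occurs on a group $\widetilde{SO}_m$ with $|m-n|<4\sqrt n$.

## 1. Introduction

Let $F$ be a number field containing the group $\mu_4$ of fourth roots of unity, with adele ring $\mathbb A$. Write $[H]=H(F)\backslash H(\mathbb A)$. Let $E=V\perp W$ be a split quadratic space over $F$ of odd dimension at least $5$, and put
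$$n=\dim V\ge 3,\qquad m=\dim W.$$
We do not assume that $V$ or $W$ is split, and either may have odd dimension.

Let $\tilde G$ be the inverse image of $SO(E)(\mathbb A)$ in the fourfold metaplectic cover of $SL(E)(\mathbb A)$. This is the "double cover" of [BFG03]. The inverse images $\tilde G_V$ and $\tilde G_W$ of $SO(V)(\mathbb A)$ and $SO(W)(\mathbb A)$ commute. Let $\Theta$ be the small automorphic representation of $\tilde G$ constructed in [BFG03].

Throughout, $\pi$ is an irreducible genuine cuspidal automorphic representation of $\tilde G_V$. Its lift $\Theta_W(\pi)$ is spanned by the functions
$$h\longmapsto\int_{[SO(V)]}\theta(gh)\overline{\varphi(g)}\,dg\qquad(h\in\tilde G_W,\ \theta\in\Theta,\ \varphi\in\pi).$$
The papers [BFG06, Lei] use the complex conjugate. This affects no statement below: since $\sqrt{-1}\in F$, every nilpotent element is rationally conjugate to its negative.

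As $W$ varies in its Witt class, let $d(\pi)$ be the least $m$ with $\Theta_W(\pi)\ne0$. A rational nilpotent element *supports* a representation if the associated Fourier coefficient (§2) does not vanish on it. A partition supports it if some rational nilpotent element of that Jordan type does. We write $\mathrm{WF}$ for the set of maximal supporting partitions.

### Previous results

For $V$ and $W$ split and $n=2k+1$, the best results I know of are the following; see [Lei, §1] for a summary.

* Bump, Friedberg and Ginzburg [BFG06] proved that $d(\pi)\le 8k$, and that $\pi$ is generic if its lift to $\widetilde{SO}_{2k+4}$ is generic. They conjectured the converse of the second statement.
* Let $\lambda=(\lambda_1,\dots,\lambda_l)$ be a partition of $n$ into odd parts, let $m=n+2l+1$, and put $\lambda'=(\lambda_1+2,\dots,\lambda_l+2,1)$. Lei [Lei, Theorems 1.2 and 5.1] proved that if $\Theta_W(\pi)$ has a non-zero coefficient for a split generic character of type $\lambda'$, then $\lambda$ supports $\pi$.
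* Lei conjectured the converse [Lei, Conjecture 1.1], and that $\lambda\in \mathrm{WF}(\pi)$ implies $\lambda'\in \mathrm{WF}(\Theta_W(\pi))$ [Lei, Conjecture 4.8]. The case of even parts was left open, without a conjecture.

### New results

Let $B\in\mathfrak{so}(W)$ be nilpotent. The space $D=W/\ker B^2$ carries the non-degenerate symmetric form $(B^2x,y)$. For an isometric embedding $T:D\to V$, define a nilpotent element $A_T\in\mathfrak{so}(V)$ by
$$A_TT=-TB,\qquad A_T=0\ \text{ on }(TD)^\perp .$$
Its partition is obtained from that of $B$ by deleting the first two columns and adding $n-\operatorname{rk}B^2$ parts equal to $1$. By Witt's theorem, all the $A_T$ are conjugate under $O(V)(F)$.

**Theorem 1.** *Let $B\in\mathfrak{so}(W)$ be any rational nilpotent element.*

*(a) If $B$ supports $\Theta_W(\pi)$, there is a rational isometric embedding $T:D\to V$ such that $A_T$ supports $\pi$. In particular $\operatorname{rk}B^2\le n$.*

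*(b) If $\operatorname{rk}B^2\ge n-1$, the converse holds.*

Let $\lambda$ be an orthogonal partition of $n$ with $l$ parts, even parts being allowed. If $m\ge n+2l+1$, write $m-n-2l=4a+b$ with $b\in\{1,3\}$, and put
$$\lambda^{[m]}=(\lambda_1+2,\dots,\lambda_l+2,\,2^{2a},\,1^b).$$

**Theorem 2.** *Suppose $m\ge n+2l+1$.*

*(a) $\lambda^{[m]}$ supports $\Theta_W(\pi)$ if and only if $\lambda$ supports $\pi$.*

*(b) $\lambda^{[m]}\in\mathrm{WF}(\Theta_W(\pi))$ if and only if $\lambda\in\mathrm{WF}(\pi)$.*

*(c) If the inequality holds for every $\lambda\in \mathrm{WF}(\pi)$, then $\mathrm{WF}(\Theta_W(\pi))=\{\lambda^{[m]}:\lambda\in\mathrm{WF}(\pi)\}$.*

The case $m=n+2l+1$ proves both of Lei's conjectures. Taking $\lambda=(2k+1)$ proves the conjecture of Bump, Friedberg and Ginzburg.

**Theorem 3.** *Suppose that $\lambda$ supports $\pi$ and has $l$ parts, of which $l'$ exceed $1$. Then*
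$$n-l-l'\le d(\pi)\le n+2l+1,$$
*and $d(\pi)\le n+2l-1$ if $l'<l$. For every $\pi$,*
$$|d(\pi)-n|<4\sqrt n .$$

Thus the bound $8k$ is replaced by $2k+O(\sqrt k)$, with a matching lower bound. Lei's conjectured bound $n+2l+1$ is never attained when $\lambda$ has a part $1$. All our results are global; we do not treat the $p$-adic theorem of [Lei].

### Method

We unfold the lift by successive Fourier expansions, as in [BFG06, Lei]. The new ingredient is a quadratic relation in the enveloping algebra that annihilates $\Theta$ at one archimedean place. It determines, uniformly in $B$, which terms survive and how they transform. Restricting Fourier coefficients by means of annihilators goes back to Matumoto [Mat]; see also [MS]. Each unfolding step is reversed by translating the kernel by a unipotent group, a familiar device (compare [GS]).

For the Weil representation, the analogous transfer of orbits is due to Gomez and Zhu [GZ] locally and to Wang [Wa] globally. First-occurrence bounds in terms of orbits are due in that setting to Ginzburg and Gurevich (see [Lei, §1]). Friedberg and Ginzburg [FG] treat generic coefficients for a different lift on higher covers.

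## 2. Notation and quoted results

Identify $\mathfrak g=\mathfrak{so}(E)$ with $\wedge^2E$ by $(x\wedge y)z=(y,z)x-(x,z)y$. Then
$$[x\wedge a,\,y\wedge b]=(a,y)\,x\wedge b-(x,y)\,a\wedge b-(a,b)\,x\wedge y-(x,b)\,y\wedge a. \tag{1}$$
An element $X\in\mathfrak g$ defines a linear form $\chi_X(x\wedge y)=(Xx,y)$.

A *grading* of a quadratic space is a decomposition $E=\bigoplus_{i\in\mathbb Z}E_i$ with $E_i\perp E_j$ for $i+j\neq0$. It grades $\mathfrak g$, with $E_i\wedge E_j$ in degree $i+j$. It is *neutral* for $X$ if it is the weight grading of an $\mathfrak{sl}_2$-triple with lowering operator $X$.

Fix a non-trivial character $\psi$ of $F\backslash\mathbb A$. Rational points and adelic unipotent groups lift canonically to $\tilde G$. If $N=\exp\mathfrak n$ is a unipotent $F$-subgroup and $\chi$ is a rational character of $\mathfrak n$, put
$$\eta_{\mathfrak n,\chi}(g)=\int_{[N]}\eta(ug)\,\psi(-\chi(\log u))\,du .$$
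If this function is non-zero, so is the one obtained by restricting to a subalgebra of $\mathfrak n$. To see this, integrate in stages along a subnormal series.

For a nilpotent $A\in\mathfrak{so}(V)$ with a neutral grading, let $N_A=\exp\mathfrak{so}(V)_{\ge2}$ and $\psi_A=\psi\circ\chi_A\circ\log$. The Fourier coefficient attached to $A$ is $\varphi_A=\varphi_{\mathfrak{so}(V)_{\ge2},\chi_A}$. Its vanishing does not depend on the neutral grading.

We take $\Theta$ and $\pi$ to consist of all smooth vectors, so they are stable under right translations $R_g$. By continuity, the theorems also hold for $K$-finite vectors.

We use three facts about $\Theta$ and $\tilde G$.

**(T1)** Let $e\in E$ be non-zero and isotropic, and let $\xi\in e^\perp$ satisfy $(\xi,\xi)\ne0$. Then every $\theta\in\Theta$ has zero coefficient along the abelian algebra $e\wedge e^\perp$ for the character $e\wedge a\mapsto(\xi,a)$. This is the vanishing for the orbit $(3,1,\dots,1)$; see [BFG03, Theorem 4.2(i)] or [BFG06, Proposition 2].

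**(T2)** The constant term of $\Theta$ along a Borel subgroup is non-zero. This holds because $\Theta$ is a non-zero space of residues of Borel Eisenstein series [MW, I.3.7].

**(T3)** For a long root $\alpha$, the subgroup of $\tilde G$ generated by the root groups $U_{\pm\alpha}(\mathbb A)$ contains $-1\in\mu_4$. Indeed, the corresponding $SL_2$ acts on $E$ by two copies of the standard representation plus trivial ones. So the restricted cover is given by the square of the quartic Hilbert symbol, which is the quadratic symbol.

We also use two results of [GGKPS], valid on finite central covers and building on [GGS]. Let $S\in\mathfrak g$ be semisimple with rational eigenvalues, and let $[S,X]=-2X$. Write $\mathfrak g^S_r$ for the eigenspaces of $\operatorname{ad}S$ and $\mathfrak g_X$ for the centralizer of $X$. Let $\mathcal F_{S,X}\eta$ be the coefficient of $\eta$ along $\mathfrak g^S_{>1}\oplus(\mathfrak g_1^S\cap\mathfrak g_X)$ for $\chi_X$.

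**(G1)** [GGKPS, §1.2 and §4.3] Let $(S,X)$ and $(S',X)$ be two such pairs with $[S,S']=0$ and $\mathfrak g_X\cap\mathfrak g^S_{\ge1}\subset\mathfrak g^{S'-S}_{\ge0}$. Then $\mathcal F_{S,X}\eta=0$ implies $\mathcal F_{S',X}\eta=0$.

**(G2)** [GGKPS, §1.1(c) and §1.2] Every non-zero cusp form $\varphi$ on $\tilde G_V$ has $\varphi_A\ne0$ for some nilpotent $A$ that lies in no proper $F$-Levi subalgebra of $\mathfrak{so}(V)$.

## 3. A quadratic relation

This section is algebraic. Here $E=V\perp W$ is any non-degenerate quadratic space over a field $K$ of characteristic zero.

For dual bases $(e_a)$ and $(e^a)$ of $E$, put
$$C(x,y)=\sum_a\big((x\wedge e_a)(y\wedge e^a)+(y\wedge e^a)(x\wedge e_a)\big)\in U(\mathfrak g).$$
This defines an $O(E)$-equivariant map $S^2E\to U(\mathfrak g)$, independent of the basis. Let $\mathcal I$ be the image of the kernel of the form $S^2E\to K$. Call a $\mathfrak g$-module *small* if $\mathcal I$ annihilates it. In a small module, $C(x,y)$ acts by zero whenever $(x,y)=0$. This is an operator version of the matrix equation $X^2=0$.

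**Lemma 4.** *Let $E$ be graded and let $f$ be a vector in a small module. Let $x\in E_i$ and $y\in E_p$ with $i+p\ne0$, and let $\xi\in E$. Suppose that*
$$(x\wedge a)f=(\xi,a)f\quad\text{for all }a\in E_{\ge2-i},\qquad (y\wedge E_{\ge i-1})f=0 .$$
*Then $(y\wedge\xi)f=0$.*

*Proof.* We have $(x,y)=0$. Also $(x\wedge y)f=0$, since $x\in E_{\ge i-1}$. Take a homogeneous basis $(e_a)$. By (1), the sum of $[x\wedge e_a,y\wedge e^a]$ over the $e_a$ of any fixed degree is a multiple of $x\wedge y$, so it kills $f$. Therefore
$$0=\tfrac12C(x,y)f=\sum_{\deg e_a\ge2-i}(y\wedge e^a)(x\wedge e_a)f+\sum_{\deg e_a\le1-i}(x\wedge e_a)(y\wedge e^a)f .$$
The second sum vanishes, since there $\deg e^a\ge i-1$. The first equals $(y\wedge\xi')f$, where $\xi'$ is the component of $\xi$ in $E_{\le i-2}$. Finally $(y\wedge(\xi-\xi'))f=0$ by hypothesis. ∎

### Data

Fix a nilpotent $B\in\mathfrak{so}(W)$ and a neutral grading of $W$. Note that $B^2$ is injective on $W_{\ge2}$.

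For $j\ge2$, a *datum of level $j$* is a grading of $V$ together with an injective linear map $T:W_{\ge j}\to V$ of degree $-2$ such that
$$V_{>0}\subset T(W_{\ge j}),\qquad (Tx,Ty)=-(Bx,By)\quad(x,y\in W_{\ge j}).$$
For $j\ge3$ both sides of the last equation are automatically zero. For large $j$ the only datum is the *empty datum*, with $V=V_0$. To a datum attach
$$\mathfrak n_T=\mathfrak{so}(W)_{\ge2}\oplus\bigoplus_{i\ge j}W_i\wedge V_{\ge2-i}.$$
By (1) this is a subalgebra of $\mathfrak g_{\ge2}$. Define $\chi_T$ on it by $\chi_T=\chi_B$ on $\mathfrak{so}(W)_{\ge2}$ and $\chi_T(w\wedge v)=(Tw,v)$. It vanishes in degrees at least $3$, so it is a character. Writing $X=B+T$ on $W_{\ge j}$, we have
$$E_{\ge i-1}=W_{\ge i-1}+X(W_{\ge i+1})\qquad\text{for } i\ge\max(2,j-1), \tag{2}$$
because $V_{\ge i-1}=T(W_{\ge i+1})$ in this range.

**Lemma 5.** *Let $T$ have level $j$, and let $f$ be an $(\mathfrak n_T,\chi_T)$-eigenvector in a small module. Then*

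*(a) $(W_{\ge4-i}\wedge XW_i)f=0$ for $i\ge j$;*

*(b) $(V_{\ge4-i}\wedge XW_i)f=0$ for $i\ge j+1$.*

*Proof.* Use downward induction on $i$. Let $x\in W_i$, and let $y$ be homogeneous of degree at least $4-i$, in $W$ for (a) and in $V$ for (b). Apply Lemma 4 with $\xi=Xx$. Its first hypothesis holds by the definition of $\chi_T$.

For the second, use (2). In both cases $y\wedge W_{\ge i-1}$ lies in $\mathfrak n_T\cap\mathfrak g_{\ge3}$, so it kills $f$. The space $y\wedge X(W_{\ge i+1})$ kills $f$ by induction. ∎

### Lowering the level

Let $T$ have level $j+1$, where $j\ge2$. Then $V_p=0$ for $0<|p|<j-1$, so $V_{\ge2-j}=V_{\ge0}$. Put
$$\mathfrak n_T^+=\mathfrak n_T\oplus(W_j\wedge V_{\ge0}).$$
We have $[\mathfrak n^+_T,\mathfrak n^+_T]\subset\mathfrak n_T\cap\mathfrak g_{\ge4}\subset\ker\chi_T$. So the characters of $\mathfrak n_T^+$ extending $\chi_T$ are given by
$$\chi_{T,t}(w\wedge v)=(tw,v)\quad(w\in W_j,\ v\in V_{\geq 0}),\qquad t\in\operatorname{Hom}(W_j,V_{\le0}).$$
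Let $\Omega_T$ be the set of injective maps $t:W_j\to V_0$ with $(tx,ty)=-(Bx,By)$.

**Lemma 6.** *If a small module contains a non-zero $(\mathfrak n_T^+,\chi_{T,t})$-eigenvector $f$, then $t\in\Omega_T$.*

*Proof.* Let $x\in W_j$ and $x'\in W_{\ge j+1}$. By Lemma 5(a), $x\wedge Xx'$ kills $f$. So does $x\wedge Bx'\in\mathfrak{so}(W)_{\ge3}$. Hence $(tx,Tx')=0$. Since $T(W_{\ge j+1})=V_{>0}$, this gives $tx\in V_0$.

Now apply Lemma 4 to $x$, to $\xi=Bx+tx$, and to a homogeneous $y\in W_{\ge4-j}$. The first hypothesis holds because $V_{\ge2-j}=V_{\ge0}$. The second follows from (2) and Lemma 5(a), as before. We get
$$(y\wedge(Bx+tx))f=0 .$$
For $y\in W_j$ this says $(By,Bx)+(ty,tx)=0$. If $tx=0$, it says $(By,Bx)=0$ for all $y\in W_{4-j}$. Then $B^2x=0$, and so $x=0$. ∎

Each $t\in\Omega_T$ gives a datum $T\oplus t$ of level $j$, with algebra $\mathfrak n^+_T$ and character $\chi_{T,t}$. For $j=2$ keep the grading. For $j\ge3$ the space $tW_j$ is totally isotropic. Place it in degree $j-2$, place a dual isotropic subspace of $V_0$ in degree $2-j$, and keep their orthogonal complement in $V_0$ in degree $0$. Every datum of level $j$ arises in this way.

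### Level two

Grade $D=W/\ker B^2$ by placing the image of $W_i$ in degree $i-2$. Inspection of Jordan blocks shows that this grading is neutral for the operator induced by $B$.

We have $D_{\ge0}\cong W_{\ge2}$. By duality, a datum of level $2$ extends uniquely to a graded isometric embedding $T:D\to V$. Conversely, any isometric embedding gives a datum of level $2$, on placing $(TD)^\perp$ in degree $0$. We identify the two notions. The grading of $V$ is then neutral for $A=A_T$.

Regard $T$ as a map $W\to V$, so that $T^*T=B^2$. Extend $X$ to an element of $\mathfrak g_{-2}$ by
$$Xw=Bw+Tw,\qquad Xv=Av-T^*v .$$
Then $XTw=-XBw$, and $X$ kills the orthogonal complement of $TD$ in $V$. Hence
$$X^2=0,\qquad \chi_X|_{\mathfrak n_T}=\chi_T . \tag{3}$$

**Lemma 7.** *Let $T$ have level $2$. Every $(\mathfrak n_T,\chi_T)$-eigenvector $f$ in a small module is an $(\mathfrak{so}(V)_{\ge2},\chi_A)$-eigenvector.*

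*Proof.* The algebra $\mathfrak{so}(V)_{\ge2}$ is spanned by the elements $Tx\wedge y$ with $x\in W_i$, $i\ge3$ and $y\in V_{\ge4-i}$. By Lemma 5(b), $(Tx\wedge y)f=-(Bx\wedge y)f$. Since $AT=-TB$, it suffices to show that
$$(Bx\wedge y)f=(TBx,y)f.$$
For $i\ge4$ this holds because $Bx\wedge y\in\mathfrak n_T$. For $i=3$, write $y=Tx'$ with $x'\in W_{\ge3}$. Lemma 5(a) gives
$$(Bx\wedge Tx')f=-(Bx\wedge Bx')f=-(B^2x,Bx')f=(TBx,Tx')f .\qquad∎$$

## 4. Fourier coefficients of the kernel

Return to the global setting, and fix an archimedean place $\nu$. Then $F_\nu=\mathbb C$. The complex Lie algebra $\mathfrak g(F_\nu)$ acts on $C^\infty(\tilde G)$ by holomorphic left derivatives:
$$(L_Zf)(g)=\frac{\partial}{\partial z}f(\exp(-zZ)g)\Big|_{z=0}.$$
There is a constant $c\ne0$, depending only on $\psi$, such that $\eta_{\mathfrak n,\chi}$ is an $(\mathfrak n,c\chi)$-eigenvector. The factor $c$ is harmless: we apply §3 over $\mathbb C$ to $cB$, $cT$ and $ct$, and all its conclusions are homogeneous.

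Let $\mathcal M$ be the space of smooth functions killed by $L(\mathcal I)$. Since $\mathcal I$ is stable under the adjoint action, $\mathcal M$ is a small module. It is stable under left translations, and under integrals of left translates over compact sets.

**Lemma 8.** *Every $\theta\in\Theta$, and its complex conjugate, lies in $\mathcal M$.*

*Proof.* Let $e$ be a non-zero rational isotropic vector. Let $E'$ be the orthogonal complement of a rational hyperbolic plane containing $e$. With dual bases of $E'$,
$$C(e,e)=2\sum_a(e\wedge e_a)(e\wedge e^a).$$
Expand $\theta$ in a Fourier series along $e\wedge e^\perp=e\wedge E'$. The operator $L(C(e,e))$ multiplies the term indexed by $\xi\in E'$ by $2c^2(\xi,\xi)$. By (T1) it kills $\theta$.

A quadratic form vanishing on all rational isotropic vectors is a multiple of the given form. So the tensors $e\cdot e$ span the kernel of $S^2E\to F$, and $L(\mathcal I)\theta=0$. The same proof applies to $\bar\theta$. ∎

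For a rational datum $T$, write $\theta_T=\theta_{\mathfrak n_T,\chi_T}$. It lies in $\mathcal M$. Put
$$Q_T=\{g\in SO(V):(g-1)TW_i\subset T(W_{>i})\text{ for all }i\ge j\}=SO(V^\circ)\ltimes U .$$
Here $j$ is the level, $U=\exp\mathfrak{so}(V)_{>0}$, and $V^\circ$ is the orthogonal complement of $V_0\cap\operatorname{im}T$ in $V_0$. This group is unimodular. Since $V_{\ge2-i}=T(W_{>i})^\perp$, it normalizes $\mathfrak n_T$ and fixes $\chi_T$. Hence $\theta_T$ is left invariant under $Q_T(F)$.

**Proposition 9.**

*(a) If $T$ has level $j+1\geq 3$, then $\theta_T=\sum_{t\in\Omega_T}\theta_{T\oplus t}$.*

*(b) If $T$ has level $2$ and $A=A_T$, then $\theta_T(ug)=\psi_A(u)\theta_T(g)$ for $u\in N_A(\mathbb A)$.*

*(c) If $T$ has level $2$, then $\theta_T\ne0$ for some $\theta\in\Theta$.*

*Proof.* (a) Expand $\theta_T$ along the abelian quotient $\mathfrak n_T^+/\mathfrak n_T$. Each term lies in $\mathcal M$, so Lemma 6 applies.

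(b) By Lemma 7, all holomorphic derivatives of the function $u\mapsto\theta_T(ug)\psi_A(u)^{-1}$ on $N_A(F_\nu)$ vanish. The same argument for $\bar\theta$ and $\bar\psi$ shows that its antiholomorphic derivatives vanish. This proves the identity for $u\in N_A(F_\nu)$. It also holds for $u\in N_A(F)\subset Q_T(F)$. By strong approximation, $N_A(F)N_A(F_\nu)$ is dense in $N_A(\mathbb A)$.

(c) Let $S\in\mathfrak g$ define the grading of $E$, and let $X$ be as in (3). Since $\mathfrak n_T\subset\mathfrak g_{\ge2}$, it suffices to show that $\mathcal F_{S,X}$ does not vanish on $\Theta$.

The image of $X$ is graded and totally isotropic, with orthogonal complement $\ker X$. Choose a graded totally isotropic complement $Y$ to $\ker X$. Let $h$ act by $1$ on $Y$, by $-1$ on $XY$, and by $0$ on $E^\circ=(Y+XY)^\perp$. Then $h$ is neutral for $X$. The element $Z=S-h$ lies in the common centralizer of $h$ and $X$, which is the split algebra $\mathfrak{sp}(Y)\oplus\mathfrak{so}(E^\circ)$.

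Choose a split Cartan subalgebra $\mathfrak a$ of this centralizer containing $Z$. The centralizer of $\mathfrak a$ in $SO(E)$ is a Levi subgroup $M\cong GL_2^s\times GL_1^{s'}$, where $2s=\dim Y$. Its roots $\pm\alpha_1,\dots,\pm\alpha_s$ are long, and $X$ is regular nilpotent in its Lie algebra.

Choose $Z'\in\mathfrak a$ with rational eigenvalues and with centralizer $M$, such that every weight of $\mathfrak a$ in $\mathfrak g$ that is positive on $Z$ is positive on $Z'$. Put $S'=S+\tau Z'$, with $\tau$ a large integer. Since $\mathfrak g_X\subset\mathfrak g^h_{\le0}$, we have
$$\mathfrak g_X\cap\mathfrak g^S_{\ge1}\subset\mathfrak g^Z_{>0}\subset\mathfrak g^{Z'}_{>0}.$$
By (G1), it suffices to show that $\mathcal F_{S',X}$ does not vanish on $\Theta$. This coefficient is the constant term along a parabolic subgroup with Levi factor $M$, followed by a generic Whittaker coefficient on $M$.

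By (T2), the constant term is non-zero for some $\theta$. Now let $f$ be any non-zero genuine smooth function on $\tilde G$, left invariant under the rational $SL_2$ of $\alpha_i$. Then $f$ has a non-zero coefficient along $U_{\alpha_i}$ for some non-trivial character. Otherwise $f$ would be left invariant under $U_{\alpha_i}(\mathbb A)$ and under its Weyl conjugate $U_{-\alpha_i}(\mathbb A)$, contradicting (T3).

The $s$ copies of $SL_2$ commute, so we can apply this for $i=1,\dots,s$ in turn. We obtain a non-zero generic coefficient on $M$. All generic characters are conjugate under the rational diagonal torus of $M$, so the required coefficient is non-zero. ∎

## 5. Proof of Theorem 1

For a rational datum $T$, define
$$I_T(\theta,\varphi)=\int_{[Q_T]}\theta_T(q)\overline{\varphi(q)}\,dq .$$
For the empty datum, this is the $B$-coefficient of the lift evaluated at $1$. So $B$ supports $\Theta_W(\pi)$ exactly when this form is non-zero on $\Theta\times\pi$.

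**Lemma 10.** *The integral $I_T(R_g\theta,R_g\varphi)$ converges absolutely and is continuous in $g\in\tilde G_V$. If $T$ has level $j+1\ge3$, then*
$$\int_{[Q_T]}\sum_{t\in\Omega_T}|\theta_{T\oplus t}(q)\varphi(q)|\,dq<\infty .$$

*Proof.* Let $\|g\|$ be an adelic height on the group [MW, I.2.2]. Since $\theta$ has uniform moderate growth, $\theta_T(g)$ is bounded by a power of $\|g\|$.

The same is true of $\sum_t|\theta_{T\oplus t}(g)|$. Indeed, the terms are Fourier coefficients of $Z\mapsto\theta_T(\exp(Z)g)$ on $[W_j\wedge V_{\ge0}]$. Move increments of $Z$ to the right of $g$. This shows that the function is invariant under $k_g$ times a fixed compact open lattice, where the integer $k_g$ is bounded by a power of $\|g\|$. It also shows that its archimedean derivatives of any fixed order are bounded by a power of $\|g\|$. Integration by parts gives the claim.

Large negative powers of $\|q\|$ are integrable on $Q_T(\mathbb A)$. Cusp forms decay faster than any power of $\inf_{\gamma\in SO(V)(F)}\|\gamma q\|$, uniformly under right translation by a compact set. So it remains to find a set $\mathfrak S$ with $Q_T(F)\mathfrak S=Q_T(\mathbb A)$ on which $\|q\|$ is bounded by a constant times a power of this infimum.

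Take the elements $q=uh$ with $u$ in a large compact subset of $U(\mathbb A)$ and $h$ in a Siegel set of $SO(V^\circ)$. If $V^\circ$ is anisotropic, this set is compact. Otherwise $\|h\|\ll H(h^{-1}e)^{-b}$ for a fixed $b>0$ and one of finitely many non-zero rational vectors $e\in V^\circ$. Here $H$ is the adelic height of a vector. Put $\omega=e\wedge\det V_{>0}$, which is fixed by $U$. For $\gamma\in SO(V)(F)$, the product formula gives
$$1\ll H(\gamma\omega)\ll\|\gamma q\|^{n}H(q^{-1}\omega)\ll\|\gamma q\|^{n}H(h^{-1}e).$$
Hence $\|q\|\ll\|\gamma q\|^{nb}$. ∎

**Lemma 11.** *Let $T$ have level $j+1\ge3$. Then $I_T\ne0$ if and only if $I_{T\oplus t}\ne0$ for some $t\in\Omega_T$.*

*Proof.* The group $Q=Q_T$ acts on $\operatorname{Hom}(W_j,V_0)$ through $SO(V_0)$. The stabilizer of $t\in\Omega_T$ is $Q_t=Q_{T\oplus t}$. By Witt's theorem, $\Omega_T$ is empty or a single $O(V_0)(F)$-orbit.

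If $V_0$ contains an anisotropic vector orthogonal to $tW_j$, the reflection in it fixes $t$, and $\Omega_T$ is a single $Q(F)$-orbit. Otherwise $tW_j$ is Lagrangian or equal to $V_0$. In that case the stabilizer of $t$ in $O(V_0)$ has determinant $1$ over every field. Thus there are at most two $Q(F)$-orbits, and distinct ones lie in distinct $Q(\mathbb A)$-orbits. With $t$ running over representatives, the map
$$\iota:\ \coprod_t\,Q_t(\mathbb A)\backslash Q(\mathbb A)\longrightarrow\operatorname{Hom}(W_j,V_0)(\mathbb A),\qquad q\mapsto q^{-1}t,$$
is therefore continuous and injective.

For $Z\in(W_j\wedge V_0)(\mathbb A)$ and $q\in Q(\mathbb A)$ we have
$$\theta_{T\oplus t}(q\exp Z)=\psi(\langle q^{-1}t,Z\rangle)\,\theta_{T\oplus t}(q),$$
where $\langle t,w\wedge v\rangle=(tw,v)$. Also $\theta_{T\oplus t}(\gamma q)=\theta_{T\oplus\gamma^{-1}t}(q)$ for $\gamma\in Q(F)$. By Proposition 9(a) and Lemma 10, we can unfold:
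$$I_T(R_{\exp Z}\theta,\varphi)=\sum_t\int_{Q_t(\mathbb A)\backslash Q(\mathbb A)}\psi(\langle q^{-1}t,Z\rangle)\,I_{T\oplus t}(R_q\theta,R_q\varphi)\,dq . \tag{4}$$
Taking $Z=0$ proves "only if".

Conversely, suppose $I_T=0$, and fix $\theta$ and $\varphi$. Let $\mu$ be the finite complex measure $I_{T\oplus t}(R_q\theta,R_q\varphi)\,dq$ on the source of $\iota$. By (4), the Fourier transform of $\iota_*\mu$ vanishes, so $\iota_*\mu=0$.

Since $\iota$ is continuous and injective, $\mu$ vanishes on every compact set. Its density is continuous, so it vanishes identically. At $q=1$ this gives $I_{T\oplus t}(\theta,\varphi)=0$. The representatives $t$ were arbitrary. ∎

Iterating Lemma 11 gives an exact criterion for every $B$:
$$B\text{ supports }\Theta_W(\pi)\iff I_T\ne0\text{ for some rational isometric embedding }T:D\to V. \tag{5}$$

Let $T$ be such an embedding and put $A=A_T$. The group $N_A$ is normal in $Q_T$, so Proposition 9(b) gives
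$$I_T(\theta,\varphi)=\int_{[Q_T]}\theta_T(q)\overline{\varphi_A(q)}\,dq . \tag{6}$$
Together, (5) and (6) prove Theorem 1(a).

For (b), suppose that $A$ supports $\pi$ and $\operatorname{rk}B^2\ge n-1$. Then $\dim V^\circ\le1$, so $Q_T=U$. Let $\mathcal H$ be the space of functions in $L^2([U])$ that transform on the left under $N_A(\mathbb A)$ by $\psi_A$.

By $\mathfrak{sl}_2$-theory, the alternating form $\chi_A([\cdot,\cdot])$ on $U/N_A\cong\mathfrak{so}(V)_1$ is non-degenerate. Hence $\mathcal H$ is irreducible under right translation by $U(\mathbb A)$. It is one-dimensional if $U=N_A$, and otherwise it is the automorphic realization of the Heisenberg representation [We].

By Proposition 9(c) and the hypothesis on $\pi$, after translating we can choose $\theta$ and $\varphi$ with $\theta_T(1)\ne0$ and $\varphi_A(1)\ne0$. The restrictions of $\theta_T$ and $\varphi_A$ to $U(\mathbb A)$ are then non-zero vectors in $\mathcal H$. By irreducibility and (6), $I_T(R_u\theta,\varphi)\ne0$ for some $u\in U(\mathbb A)$. Now (5) proves (b). ∎

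## 6. Proof of Theorem 2

We first construct rational orbits on $W$. Give $J_d=F[z]/(z^d)$ the $(-1)^{d-1}$-symmetric form
$$(f,g)=\text{the coefficient of }z^{d-1}\text{ in }f(z)g(-z).$$
By the classification of nilpotent elements, any pair $(V,A)$ with $A$ nilpotent is isometric to $\bigoplus_dM_d\otimes J_d$, with $A$ acting as $-z$. Here $M_d$ is a quadratic space for odd $d$ and a symplectic space for even $d$. Put
$$W^1=\bigoplus_dM_d\otimes J_{d+2},\qquad B^1=z .$$
Reduction modulo $z^d$ is an isometry $T:W^1/\ker (B^1)^2\to V$, and $A_T=A$.

The summands with $d$ even are hyperbolic. For $d$ odd, $J_d$ has Witt class $\langle(-1)^{(d-1)/2}\rangle$. So $[W^1]=-[V]$ in the Witt group. Let $\langle\delta\rangle$ be the Witt class of $E$, so that $[W]=[W^1]+\langle\delta\rangle$.

Suppose $A$ has type $\lambda$ and $m\geq n+2l+1$. Then $\dim W^1=n+2l$, and Witt cancellation gives
$$W\cong W^1\perp\mathbb H^{2a}\perp\mathbb H^{(b-1)/2}\perp\langle\delta\rangle ,$$
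where $\mathbb H$ is the hyperbolic plane. Let $B$ be $B^1$ on $W^1$, an element of type $(2^{2a})$ on $\mathbb H^{2a}$, and zero on the rest. Then $B$ has type $\lambda^{[m]}$, $\operatorname{rk}B^2=n$ and $A_T=A$. So Theorem 1(b) gives the "if" part of (a). Theorem 1(a) gives the "only if" part.

For a partition $\mu$, let $\rho_j(\mu)$ be the rank of the $j$-th power of a nilpotent matrix of type $\mu$. Then $\mu\le\mu'$ if and only if $\rho_j(\mu)\le\rho_j(\mu')$ for all $j$. We have
$$\rho_{j+2}(\lambda^{[m]})=\rho_j(\lambda)\quad(j\ge0),\qquad\rho_1(\lambda^{[m]})=(n+m-b)/2 .$$
The last number is the largest even integer not exceeding $(n+m)/2$.

Let $\mu$ support $\Theta_W(\pi)$. By Theorem 1(a), $\rho_2(\mu)\le n$, and there is a partition $\nabla\mu$ supporting $\pi$ with
$$\rho_j(\nabla\mu)=\rho_{j+2}(\mu)\qquad(j\ge1).$$
Moreover $\rho_1(\mu)$ is even and $2\rho_1(\mu)\le\rho_0(\mu)+\rho_2(\mu)\le m+n$. Consequently
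$$\nabla\mu\le\lambda\ \Longrightarrow\ \mu\le\lambda^{[m]},\qquad\qquad \mu\ge\lambda^{[m]}\ \Longrightarrow\ \nabla\mu\ge\lambda . \tag{7}$$

Suppose that $\lambda\in\mathrm{WF}(\pi)$ and that $\mu\ge\lambda^{[m]}$ supports the lift. The second implication gives $\nabla\mu=\lambda$, and the first then gives $\mu=\lambda^{[m]}$. With (a), this shows $\lambda^{[m]}\in\mathrm{WF}(\Theta_W(\pi))$.

Conversely, suppose that $\kappa>\lambda$ supports $\pi$. Then $\kappa$ has at most $l$ parts, so $\kappa^{[m]}$ is defined. It supports the lift and exceeds $\lambda^{[m]}$. With (a), this completes the proof of (b). Part (c) follows from (b) and the first implication in (7). ∎

## 7. Proof of Theorem 3

### Upper bounds

Theorem 2(a) gives $d(\pi)\le n+2l+1$. The Witt class of $W$ does contain a space of this dimension, namely $W^1\perp\langle\delta\rangle$.

Suppose $\lambda$ has a part $1$, and let $A$ of type $\lambda$ support $\pi$. Write $(V,A)=(V',A')\perp(\langle\beta\rangle,0)$. Construct $(W^1,B^1)$ from $(V',A')$ as in §6. Then $W=W^1\perp\langle\delta,-\beta\rangle$ lies in the required Witt class and has dimension $n+2l-1$. For $B=B^1\oplus0$ we have $\operatorname{rk}B^2=n-1$ and $A_T=A$. Theorem 1(b) gives $\Theta_W(\pi)\ne0$.

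### Lower bound

We need a version of the rank bound in Theorem 1(a) for abstract modules. Localization replaces Fourier expansion.

**Lemma 12.** *In the setting of §3, suppose a small module contains a non-zero $(\mathfrak{so}(W)_{\ge2},\chi_B)$-eigenvector. Then $\operatorname{rk}B^2\le\dim V$.*

*Proof.* We show by downward induction on $j\ge2$ that, over some extension of $K$, there are a datum $T$ of level $j$ and a small module with a non-zero $(\mathfrak n_T,\chi_T)$-eigenvector. For large $j$ this is the hypothesis. For $j=2$ it gives an embedding $D\to V$ over that extension, which proves the lemma.

Assume the statement at level $j+1$, and rename the field $K$. Since $[\mathfrak n_T^+,\mathfrak n_T^+]\subset\ker\chi_T$, the algebra $U(\mathfrak n^+_T)$ acts on the $\chi_T$-eigenspace through a commutative noetherian quotient. Choose a non-zero vector $f$ in this eigenspace whose annihilator $\mathfrak p$ is prime. Put $\mathcal R=U(\mathfrak n_T^+)/\mathfrak p$, and let $K'$ be its field of fractions.

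Let $\bar U$ be the quotient of $U(\mathfrak g)$ by the two-sided ideal generated by $\mathcal I$. Then
$$\mathcal M'=\bar U\otimes_{U(\mathfrak n_T^+)}K'$$
is a small module over $K'$. The vector $1\otimes1$ is an eigenvector for $\mathfrak n^+_T$, with character extending $\chi_T$.

This vector is non-zero. Indeed, $\mathcal M'$ is the localization of the $\mathcal R$-module $\bar U\otimes_{U(\mathfrak n_T^+)}\mathcal R$. The map $u\otimes r\mapsto u(rf)$ shows that $1\otimes r\ne0$ for $r\ne0$, so $1\otimes 1$ is not a torsion element. Lemma 6 now gives a datum of level $j$ over $K'$ with this eigenvector. ∎

Suppose that $\Theta_W(\pi)\ne0$ and that $A$ of type $\lambda$ supports $\pi$. Fix a maximal compact subgroup $K_V$ of $\tilde G_V$. Let $\Theta_0$ and $\pi_0$ be the spaces of $K_V$-finite vectors in $\Theta$ and $\pi$.

The space $\Theta_0$ is stable under holomorphic right derivatives by $\mathfrak g(F_\nu)$. It is small for this action, by Lemma 8 and the identity
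$$(R(C(x,y))\theta)(g)=(L(C(g_\nu x,g_\nu y))\theta)(g).$$
Its algebraic dual is also small, since the antipode of $U(\mathfrak g)$ fixes $C(x,y)$.

Since $\pi$ is admissible, for each $\theta\in\Theta_0$ there is a unique $P\theta\in\pi_0$ with
$$\langle P\theta,\varphi\rangle=\int_{[SO(V)]}\theta(g)\overline{\varphi(g)}\,dg\qquad(\varphi\in\pi_0).$$
The map $P$ commutes with the Lie algebra of $\tilde G_V$, with $K_V$, and with the finite adelic group. It is non-zero because the lift is non-zero, so it is surjective.

Therefore $\theta\mapsto(P\theta)_A(1)$ is a non-zero $(\mathfrak{so}(V)_{\ge2},c\chi_A)$-eigenvector in the dual of $\Theta_0$. Lemma 12, with $V$ and $W$ interchanged, gives
$$m\ge\operatorname{rk}A^2=n-l-l' .$$

### The uniform estimate

Take $A$ as in (G2). Its centralizer contains no non-trivial split torus, so every multiplicity space $M_d$ in §6 is anisotropic. Hence its partition $\lambda$ has no even parts. Since $F$ is totally imaginary, the Hasse–Minkowski theorem shows that each odd part occurs at most four times. Writing $l=4s+r$ with $0\le r<4$, we get
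$$n\ge\sum_{i=1}^l\big(2\lceil i/4\rceil-1\big)=4s^2+r(2s+1)\ge l^2/4 .$$

If $\lambda$ has a part $1$, the bounds proved above give $|d(\pi)-n|\le2l-1<4\sqrt n$.

Otherwise every term in the sum can be increased by $2$. Then $n\ge l^2/4+2l>(2l+1)^2/16$, and $|d(\pi)-n|\le2l+1<4\sqrt n$. ∎
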